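# Quotient = factor and locally small density: a proof by maximal ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah showed, under a hypothesis on cardinal exponentiation, that a Boolean algebra whose quotients are all isomorphic to factors has locally small density. We give a short, self-contained proof under the same hypothesis. One maximal ideal replaces the tree of composed endomorphisms in the original argument.

We give a new proof of the following result.

**0.1 Theorem** (Shelah [7]). *Assume*

$$2^{|\alpha|}>\aleph_\alpha\quad\text{for every ordinal }\alpha\ge\omega. \tag{H}$$

*If $B$ is a $Q=F$ Boolean algebra, then there is $n<\omega$ such that the nonzero elements $x$ for which $B{\restriction}x$ has density at most $\aleph_n$ are dense in $B$, and $B$ has no independent subset of cardinality $\aleph_n$.*

**0.2 Definition.** A *factor* of $B$ is an algebra $B{\restriction}x=\{y\in B:y\le x\}$ with $x\in B$. We call $B$ a *$Q=F$ algebra* if each quotient of $B$ is isomorphic to a factor of $B$.

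Theorem 0.1 is the main result of [7], where it is Conclusion 0.1 and (H) is Hypothesis 1.2. It arose from Bonnet's question whether $Q=F$ algebras must be superatomic. Bekkali, Bonnet and Rubin [1] classified the $Q=F$ interval algebras, and Bonnet and Shelah [3] obtained a different kind of example from $\diamondsuit$. Bonnet and Rubin [2] extended the classification, in its topological form, to continuous images of compact ordered spaces. They list the general question as open. The only earlier proof of 0.1 that we know is the one in [7].

We keep Shelah's counting strategy. The local densities of $B$ are closed downwards among the regular cardinals, while $\kappa$ distinct local densities, for $\kappa$ infinite, produce one that is at least $2^\kappa$. We also take from [7] the uniform algebras of 1.1, the chain used in 1.4, and the quotients of 1.5 (see 1.4, 1.7 and the proof of 2.1 there). Everything we need about them is proved below.

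The simplification is in the main step, from $\kappa$ to $2^\kappa$. In [7, 1.14–1.17], endomorphisms indexed by intersections of independent sets are composed along a tree. One has to verify that the resulting elements have a non-covering property, and then extract from them a quotient whose density is everywhere large. Here we name a set $P\subseteq B$ by the isomorphism types of its factors and divide by an ideal maximal among those avoiding $P$. Maximality makes $P$ dense in the quotient, so it suffices to split a member of $P$ once. The same observation removes the use of completions and of Sikorski's extension theorem.

That observation, 1.3, is an algebraic form of the familiar minimal closed set argument which produces irreducible maps. See [4, Lemma 2.1] for a use close to 1.4. The labelling by finite functions in 1.6 adapts the idea of Hausdorff's construction [6], although no independent family is needed.

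**Notation.** $B^+=B\setminus\{0\}$, and $B$ is *nontrivial* if $B^+\neq\emptyset$. A set $X\subseteq B^+$ is *dense* if every member of $B^+$ is above a member of $X$. The *density* $\pi(B)$ is the least cardinality of a dense set. Regular cardinals are infinite. We work in ZFC and use (H) only in the last step.

## §1 A $Q=F$ algebra has locally small density

**1.1 Definition.**

1. A nontrivial algebra $A$ is *$\lambda$-uniform* if $\pi(A{\restriction}a)=\lambda$ for all $a\in A^+$. It is *$\lambda$-thick* if $\pi(A{\restriction}a)\ge\lambda$ for all $a\in A^+$. We allow $\lambda=1$, which accounts for atoms.
2. $\operatorname{Sp}(A)$ is the set of all $\lambda$ such that $A$ has a $\lambda$-uniform factor. It depends only on the isomorphism type of $A$.
3. For $x\in B$ we write $s(x)=\operatorname{Sp}(B{\restriction}x)$.

**1.2 Claim.** *Let $x,y\in B$.*

1. *$s(x)=\emptyset$ if and only if $x=0$.*
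2. *If $B{\restriction}x$ is $\lambda$-uniform, then $s(x)=\{\lambda\}$.*
3. *$s(x\vee y)=s(x)\cup s(y)$. In particular, $s$ is monotone.*

*Proof.* Passing to a factor does not increase density. So if $x\neq0$ and we choose a nonzero $z\le x$ with $\pi(B{\restriction}z)$ least, then $B{\restriction}z$ is uniform. This gives (1). A nontrivial factor of a $\lambda$-uniform algebra is $\lambda$-uniform. This gives (2), and also (3), because a nonzero element below $x\vee y$ meets $x$ or $y$. ∎

**1.3 Claim.** *Let $J$ be an ideal of $B$ and let $P\subseteq B\setminus J$. Then there is an ideal $I\supseteq J$, disjoint from $P$, such that $\{x/I:x\in P\}$ is dense in $B/I$.*

*Proof.* By Zorn's lemma, take $I$ maximal among the ideals that contain $J$ and are disjoint from $P$. If $b\notin I$, the ideal generated by $I\cup\{b\}$ contains some $x\in P$. Then $0<x/I\le b/I$. ∎

**1.4 Claim.** *Let $\mu$ be regular. If an algebra $C$ has a $\mu$-thick subalgebra $D$, then $C$ has a $\mu$-uniform quotient.*

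*Proof.* We choose an increasing chain of subalgebras $A_i\subseteq D$ $(i<\mu)$, each of cardinality less than $\mu$. Start with $\{0,1\}$ and take unions at limits. Suppose $A_i$ is given. For each $a\in A_i^+$ we have $|A_i|<\pi(D{\restriction}a)$, so some nonzero $b\le a$ in $D$ is above no member of $A_i^+$. Let $A_{i+1}$ be generated by $A_i$ and one such $b$ for each $a$.

Put $A=\bigcup_{i<\mu}A_i$. Applying 1.3 in $C$, with $P=A^+$ and $J=\{0\}$, we may regard $A$ as a dense subalgebra of a quotient $C'$ of $C$. Let $c\in C'$ be nonzero. Then $\pi(C'{\restriction}c)\le|A|\le\mu$.

Suppose $C'{\restriction}c$ has a dense set $X$ with $|X|<\mu$. Shrinking its members, we may assume $X\subseteq A^+$. By regularity, $X\subseteq A_i^+$ for some $i$. Take any $a\in X$. The element $b\le a$ chosen at step $i$ is nonzero and is above no member of $X$, a contradiction. ∎

**1.5 Claim.** *Let $B$ be a $Q=F$ algebra. For $T\subseteq\operatorname{Sp}(B)$ put*

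$$I_T=\{x\in B:s(x)\cap T=\emptyset\},\qquad B_T=B/I_T .$$

*Then:*

1. *$\operatorname{Sp}(B_T)=T$.*
2. *If $U\subseteq T$, then $B_U$ is isomorphic to a factor of $B_T$.*

*Proof.* By 1.2, $I_T$ is an ideal, and if $s(x)\subseteq T$ then $I_T$ contains no nonzero element below $x$. So the quotient map shows that

$$s(x)\subseteq T\quad\Longrightarrow\quad B{\restriction}x\;\cong\;B_T{\restriction}(x/I_T). \tag{$*$}$$

(1) If $\lambda\in T$, applying $(*)$ to a $\lambda$-uniform factor of $B$ gives $\lambda\in\operatorname{Sp}(B_T)$. Conversely, let $B_T{\restriction}(x/I_T)$ be $\nu$-uniform. As $x\notin I_T$, there are $\lambda\in T$ and $y\le x$ such that $B{\restriction}y$ is $\lambda$-uniform. By $(*)$, $B{\restriction}y$ is isomorphic to a factor of $B_T{\restriction}(x/I_T)$. Hence $\nu=\lambda\in T$.

(2) Since $B$ is $Q=F$, we have $B_U\cong B{\restriction}x$ for some $x$. By (1), $s(x)=U\subseteq T$. Now apply $(*)$. ∎

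**1.6 Main Lemma.** *If $B$ is a $Q=F$ algebra and $\aleph_0\le\kappa\le|\operatorname{Sp}(B)|$, then $B$ has a $2^\kappa$-thick quotient.*

*Proof.* Let $p$ range over the finite partial functions from $\omega\times\kappa$ to $\{0,1\}$. There are $\kappa$ of them, so we can choose pairwise distinct $\lambda_p\in\operatorname{Sp}(B)$. For each $n<\omega$ and $f:n\times\kappa\to\{0,1\}$, let

$$T(f)=\{\lambda_p: p\cup f\text{ is a function}\}.$$

Let $P$ be the set of $x\in B$ such that $B{\restriction}x\cong B_{T(f)}$ for some such $f$. It is nonempty because $B$ is $Q=F$.

Let $J$ be the set of $x\in B$ for which there is a finite $E\subseteq\omega\times\kappa$ such that no $\lambda_p\in s(x)$ has $E\subseteq\operatorname{dom}p$. By 1.2(3), $J$ is an ideal: for a join, take the union of the two witnesses.

The sets $P$ and $J$ are disjoint. Indeed, if $B{\restriction}x\cong B_{T(f)}$, then $s(x)=T(f)$ by 1.5(1), and every finite $E$ is the domain of some $p$ compatible with $f$.

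Now let $x\in P$, say $B{\restriction}x\cong B_{T(f)}$ with $\operatorname{dom}f=n\times\kappa$. There are $2^\kappa$ extensions $g$ of $f$ to $(n+1)\times\kappa$, and each satisfies $T(g)\subseteq T(f)$. By 1.5(2) there are $x_g\le x$ with $B{\restriction}x_g\cong B_{T(g)}$. In particular, $x_g\in P$. If two extensions $g,h$ differ at a point $e$, then no $p$ defined at $e$ is compatible with both. Since $s(x_g\wedge x_h)\subseteq T(g)\cap T(h)$, the set $\{e\}$ witnesses that $x_g\wedge x_h\in J$.

Take $I$ as in 1.3. The algebra $B/I$ is nontrivial since $P\ne\emptyset$. Each of its nonzero elements is above some $x/I$ with $x\in P$, and hence above $2^\kappa$ pairwise disjoint nonzero elements $x_g/I$. So $B/I$ is $2^\kappa$-thick. ∎

**1.7 Conclusion.** *Let $B$ be a $Q=F$ algebra, and let $\mu=\aleph_\alpha$ be the least regular cardinal not in $\operatorname{Sp}(B)$. Then:*

1. *$\{x\in B^+:\pi(B{\restriction}x)<\mu\}$ is dense in $B$.*
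2. *$B$ has no independent subset of cardinality $\mu$.*
3. *Either $\alpha<\omega$ or $2^{|\alpha|}<\aleph_\alpha$.*

*Proof.* No subalgebra of a quotient of $B$ is $\mu$-thick. Otherwise 1.4 would give a $\mu$-uniform quotient of $B$, hence a $\mu$-uniform factor, contrary to $\mu\notin\operatorname{Sp}(B)$. All three parts follow from this.

(1) Factors are quotients, so every uniform factor has density less than $\mu$. Apply 1.2(1).

(2) It suffices to check that the algebra $D$ generated by an independent set of cardinality $\mu$ is $\mu$-thick. Let $a\in D^+$ and $X\subseteq D^+$ with $|X|<\mu$. Write $a$ and the members of $X$ as Boolean combinations of the generators. Some generator $u$ occurs in none of these expressions. By independence, $a\wedge u$ is nonzero and is above no member of $X$.

(3) Suppose $\alpha\ge\omega$. We have $\aleph_\beta\in\operatorname{Sp}(B)$ for every successor ordinal $\beta<\alpha$, so $|\operatorname{Sp}(B)|\ge|\alpha|$. By 1.6, $B$ has a $2^{|\alpha|}$-thick quotient. This quotient is not $\mu$-thick, so $2^{|\alpha|}<\mu$. ∎

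*Proof of Theorem 0.1.* By (H) and 1.7(3), $\alpha$ is finite. Take $n=\alpha$ and use 1.7(1) and 1.7(2). ∎

**1.8 Remark.** In [7] the theorem is announced as a consistency result, with the explanation that this means the implication from (H) proved above. Hypothesis (H) holds whenever $2^\kappa$ is weakly inaccessible for every infinite $\kappa$, since then $2^{|\alpha|}=\aleph_{2^{|\alpha|}}>\aleph_\alpha$. This is the situation in the model that Foreman and Woodin [5] obtain from large cardinals.

## References

[1] M. Bekkali, R. Bonnet and M. Rubin, *Compact interval spaces in which all closed subsets are homeomorphic to clopen ones*, Order **9** (1992).

[2] R. Bonnet and M. Rubin, *A classification of CO spaces which are continuous images of compact ordered spaces*, arXiv:0706.1686.

[3] R. Bonnet and S. Shelah, *On HCO spaces. An uncountable compact $T_2$ space, different from $\aleph_1+1$, which is homeomorphic to each of its uncountable closed subspaces*, Israel J. Math. **84** (1993).

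[4] A. Dow and K. P. Hart, *Elementary chains and compact spaces with a small diagonal*, arXiv:1109.1736.

[5] M. Foreman and W. H. Woodin, *The generalized continuum hypothesis can fail everywhere*, Ann. of Math. **133** (1991), 1–35.

[6] F. Hausdorff, *Über zwei Sätze von G. Fichtenholz und L. Kantorovitch*, Studia Math. **6** (1936), 18–19.

[7] S. Shelah, *Factor = quotient, uncountable Boolean algebras, number of endomorphism and width*, Math. Japonica **37** (1992), 385–400; arXiv:math/9201250.
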